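\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Quasi-periodic Solutions of the Lunar Problem]{A Short Proof of the Existence of Quasi-periodic Solutions in the Spatial Lunar Three-body Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

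\begin{abstract}
Using only the classical KAM theorem and computations done by hand, we reprove Zhao's theorem that the spatial lunar three-body problem has a set of positive measure of invariant Lagrangian tori close to those of its quadrupolar approximation, and we show that the relative measure of these tori tends to one in the lunar limit.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In the spatial lunar three-body problem, a close pair of bodies is disturbed by a distant third one. The motion takes place on two slowly varying ellipses, whose semi major axes have a small ratio $\alpha=a_1/a_2$. The Hamiltonian is a sum
$$F=F_{Kep}+F_{pert}$$
of two Kepler problems and of their interaction. The average of $F_{pert}$ over the two mean anomalies begins with the \emph{quadrupolar} term $\alpha^3F_{quad}$, which is integrable (Harrington \cite{Harrington}) and whose dynamics was described by Lidov and Ziglin \cite{LZ}.

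Fix the masses and the length $C>0$ of the angular momentum, and reduce by the rotations. The main theorem of Zhao \cite[Theorem 6.1]{Zhao} states that the reduced problem has a set of positive measure of invariant Lagrangian $4$-tori, close to those of $F_{Kep}+\alpha^3F_{quad}$. We give a short proof of it, which also shows that the proportion of the lunar region filled by these tori tends to one as $\alpha\to0$ (Theorem \ref{main}). The proof rests on two observations.

The first concerns the non-degeneracy of the frequencies. When the masses are fixed, the outer body carries almost all the angular momentum. After rescaling, $F$ is analytic in a parameter $\eps$ of order $\sqrt\alpha$, and at $\eps=0$ the quadrupolar system becomes that of Lidov \cite{Lidov} and Kozai \cite{Kozai}. Every family of tori of this system borders on a separatrix. The two secular frequencies tend there to $(0,2H)$, where $H$ is an action which varies along the border. For a topological reason, the image of the frequency map then has interior points, and by analyticity the map is non-degenerate almost everywhere. No derivative of a frequency has to be computed.

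The second concerns the averaging. Each order in $\eps$ contains only finitely many harmonics of the outer argument of pericentre. So no small divisor appears at a finite order, although the two secular frequencies have the same size, and a single induction removes all four angles. The remainder is then small enough for the classical KAM theorem. The two complements in \cite{Zhao}, on periodic orbits and on elliptic tori, follow from the same normal form (Theorems \ref{periodic} and \ref{elliptic}).

The general plan, a normal form of high order followed by a KAM theorem, is that of Jefferys--Moser \cite{JM}, F\'ejoz \cite{Fejoz} and Zhao, who also exploit the different sizes of the two Keplerian frequencies. The proof in \cite{Zhao} uses three successive eliminations, the Lidov--Ziglin classification, computer algebra for the singularities and the torsions at generic finite ratios of the angular momenta, and a hypothetical conjugacy theorem. Palaci\'an, Sayas and Yanguas \cite{PSY} construct tori from normal forms at the relative equilibria and the multi-scale KAM theorem of Han, Li and Yi \cite{HLY}; see \cite{CPTY} for a recent application of that method. The idea of testing non-degeneracy at a hyperbolic singularity is due to Kn\"orrer \cite{Knorrer} and Zung \cite{Zung}, who use the logarithmic expansion of the actions. Appendix \ref{app} is a topological variant of it, based on the classical differential equation for the inner eccentricity (see \cite{KN}).

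\section{Hamiltonian Formalism of the Lunar Problem}

\subsection{Jacobi Coordinates and Elimination of the Nodes}

The masses $m_0,m_1,m_2>0$ are arbitrary and fixed. Put
$$M_1=m_0+m_1,\quad M_2=M_1+m_2,\quad \mu_1=\frac{m_0m_1}{M_1},\quad \mu_2=\frac{M_1m_2}{M_2},\quad \sigma_0=\frac{m_0}{M_1},\quad \sigma_1=\frac{m_1}{M_1}.$$
If $q_0,q_1,q_2$ are the positions, the Jacobi vectors are $Q_1=q_1-q_0$ and $Q_2=q_2-\sigma_0q_0-\sigma_1q_1$. Let $r_1<r_2$ be their lengths and $\zeta$ the angle between them. We write $a_j,e_j,v_j$ for the semi major axis, eccentricity and true anomaly of the osculating ellipse of $Q_j$. We use the Delaunay variables $L_j=\mu_j\sqrt{M_ja_j}$ and $G_j=L_j\sqrt{1-e_j^2}$, the mean anomaly $l_j$ and the argument of pericentre $g_j$. With $P_n$ the Legendre polynomials,
\begin{gather}
F_{Kep}=E_1(L_1)+E_2(L_2),\qquad E_j(L)=-\frac{\mu_j^3M_j^2}{2L^2},\notag\\
F_{pert}=-\mu_1m_2\sum_{n\ge2}\bigl(\sigma_0^{n-1}+(-1)^n\sigma_1^{n-1}\bigr)\frac{r_1^n}{r_2^{n+1}}P_n(\cos\zeta).\label{legendre}
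\end{gather}

We fix a vertical angular momentum $\vec C$ of length $C>0$ and take the quotient by the rotations around it. By Jacobi's elimination of the nodes, $(L_j,l_j,G_j,g_j)_{j=1,2}$ are Darboux coordinates on the part of the reduced space where $0<G_j<L_j$ and $|C-G_2|<G_1<C+G_2$. The two ascending nodes are opposite, so that, with $i$ the mutual inclination,
\begin{gather*}
\cos i=\frac{C^2-G_1^2-G_2^2}{2G_1G_2},\\
\cos\zeta=-\cos(g_1+v_1)\cos(g_2+v_2)-\cos i\,\sin(g_1+v_1)\sin(g_2+v_2).
\end{gather*}

\subsection{The Lunar Region}

Fix $1<\Lambda^\vee<\Lambda^\wedge$. For small $\eps>0$, the \emph{lunar region} $\cP_\eps$ is the part of this chart where
$$\eps<L_1/C<2\eps,\qquad \Lambda^\vee<L_2/C<\Lambda^\wedge .$$
On it, $\alpha$ is of order $\eps^2$. Conversely, if $e_2$ stays in a compact subinterval of $(0,1)$ and $\alpha\to0$, then $L_1/G_2\to0$, hence $G_2/C\to1$ and $L_2/C\sim(1-e_2^2)^{-1/2}$. So, for suitable $\Lambda^\vee$ and $\Lambda^\wedge$, the sets $\cP_\eps$ cover the region considered in \cite[Section 3.1]{Zhao} when $\alpha$ is small.

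Multiplying all the actions, $C$ included, by a constant $t$ multiplies $F$ by $t^{-2}$ and the symplectic form by $t$. We may therefore suppose that $C=1/\eps$. In the variables
\begin{equation}\label{variables}
L=L_1,\quad \Lambda=\eps L_2,\quad G=G_1,\quad H=C-G_2,\qquad l_1,\quad l_2,\quad g=g_1,\quad h=-g_2,
\end{equation}
the lunar region becomes, for small $\eps$, the fixed set
$$\cP=\{1<L<2,\ \Lambda^\vee<\Lambda<\Lambda^\wedge,\ |H|<G<L\}\times\T^4 ,\qquad \T=\R/2\pi\Z .$$
The symplectic form is $dL\wedge dl_1+\eps^{-1}d\Lambda\wedge dl_2+dG\wedge dg+dH\wedge dh$, so the Liouville measure is a constant multiple of the Lebesgue measure. Moreover
\begin{equation}\label{elements}
\cos i=\frac HG-\frac{\eps\,(G^2-H^2)}{2G(1-\eps H)},\qquad 1-e_2^2=\frac{(1-\eps H)^2}{\Lambda^2},\qquad a_2=\frac{\Lambda^2}{\eps^2\mu_2^2M_2}.
\end{equation}

\begin{lem}\label{form}
We have $F=E_1(L)+\eps^2E_2(\Lambda)+\eps^6V$, where $V$ is analytic near $\cP\times\{\eps=0\}$ and its Taylor coefficients in $\eps$ are trigonometric polynomials in $h$.
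\end{lem}

\begin{proof}
By \eqref{elements}, the functions $r_1$, $v_1$, $\eps^2r_2>0$, $v_2$ and $\cos i$ are analytic there and do not depend on $h$. Hence the $n$-th term of \eqref{legendre} is $\eps^{2n+2}$ times an analytic function which is a trigonometric polynomial of degree at most $n$ in $h$. The series converges on complex neighbourhoods, because $r_1/r_2=O(\eps^2)$ and the $P_n$ grow at most geometrically on bounded sets.
\end{proof}

\section{The Averaging Procedure}

In this section and in Section \ref{sec:kam} we work with variables $(I,\theta)\in\R^4\times\T^4$ and the symplectic form
\begin{equation}\label{symp}
dI_1\wedge d\theta_1+\eps^{-1}dI_2\wedge d\theta_2+dI_3\wedge d\theta_3+dI_4\wedge d\theta_4 .
\end{equation}
Let $\{f,\chi\}$ be the derivative of $f$ along the Hamiltonian flow of $\chi$. The terms of this bracket which involve $(I_2,\theta_2)$ carry a factor $\eps$. Given $I^0$, let $\cA$ be the algebra of germs of real analytic functions of $(I,\theta,\eps)$ along $\{I^0\}\times\T^4\times\{0\}$ whose Taylor coefficients in $\eps$ are trigonometric polynomials in $\theta_4$. It is stable under brackets. We denote by $\langle\cdot\rangle$ the average over $(\theta_1,\theta_2)$.

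\begin{prop}\label{averaging}
Let $F=E_1(I_1)+\eps^2E_2(I_2)+\eps^6V$, where $V\in\cA$ and $\langle V\rangle=U_\eps(I)+O(\eps^2)$. Put
$$\nu=(\nu_1,\nu_2,\nu_3,\nu_4)=(E_1',\,E_2',\,\partial_{I_3}U_0,\,\partial_{I_4}U_0).$$
Suppose that, at $I^0$, $\nu_1\nu_2\ne0$ and $\nu_3,\nu_4$ are rationally independent. Then for every $m$ there is an analytic symplectic map $\phi_\eps=\id+O(\eps^2)$ such that
$$F\circ\phi_\eps=N_\eps(I)+O(\eps^m),\qquad N_\eps=E_1+\eps^2E_2+\eps^6U_0+O(\eps^7),$$
on a complex neighbourhood of $\{I^0\}\times\T^4$ which does not depend on $\eps$.
\end{prop}

\begin{proof}
We remove the angles from the coefficient $f$ of $\eps^p$, successively for $p=6,7,\dots,m-1$, and keep the name $F$ for the current Hamiltonian. Split the Fourier series of $f$ as $f^0+f^1+f^2+f^3$, where $f^0(I)$ is the mean and $f^1,f^2,f^3$ collect the harmonics $k\in\Z^4$ such that, respectively,
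$$k_1\ne0;\qquad k_1=0,\ k_2\ne0;\qquad k_1=k_2=0,\ k\neq0 .$$
We solve, harmonic by harmonic,
$$\nu_1\partial_{\theta_1}\chi^1=f^1,\qquad \nu_2\partial_{\theta_2}\chi^2=f^2,\qquad(\nu_3\partial_{\theta_3}+\nu_4\partial_{\theta_4})\chi^3=f^3 .$$
All the divisors are bounded away from zero on a complex neighbourhood of $I^0$. Indeed $k_4$ takes finitely many values, so $|k_3\nu_3+k_4\nu_4|\ge1$ for large $|k_3|$, and the finitely many other divisors of this type do not vanish at $I^0$. Thus $\chi^1,\chi^2,\chi^3\in\cA$. We compose $F$ with the time-one map of
$$\chi=\eps^p\chi^1+\eps^{p-3}\chi^2+\eps^{p-6}\chi^3 .$$
Since $\chi^2$ does not depend on $\theta_1$, and $\chi^3$ depends neither on $\theta_1$ nor on $\theta_2$,
$$\{E_1+\eps^2E_2,\chi\}=-\nu_1\partial_{\theta_1}\chi-\eps^3\nu_2\partial_{\theta_2}\chi=-\eps^p(f^1+f^2)+O(\eps^{p+3}).$$

For $p=6$, the hypothesis on $\langle V\rangle$ gives $f^0=U_0$ and $f^3=0$. Hence $\chi=O(\eps^3)$, and the new Hamiltonian is $F-\eps^6(f^1+f^2)+O(\eps^9)$. Its coefficient of $\eps^6$ is $U_0$. Its coefficient of $\eps^7$ has not changed, so that $f^3=0$ for $p=7$ as well. In particular $\chi=O(\eps^2)$ at every step.

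For $p\ge7$, we have $F=E_1+\eps^2E_2+\eps^6U_0+O(\eps^7)$ and $\chi=O(\eps^{p-6})$. As $\eps^6\{U_0,\chi\}=-\eps^pf^3+O(\eps^{p+3})$, we get
$$\{F,\chi\}=-\eps^p(f-f^0)+O(\eps^{p+1}).$$
The further terms of the Lie series are $O(\eps^{p+2})$. So $f$ is replaced by $f^0$, and the lower orders are untouched.

At each step the time-one map is analytic in $(I,\theta,\eps)$, and each Taylor coefficient of the new Hamiltonian comes from finitely many iterated brackets. We therefore remain in $\cA$, and the induction goes on. The neighbourhood is shrunk only finitely many times.
\end{proof}

\section{The Quadrupolar Dynamics}\label{sec:quad}

\subsection{The Quadrupolar Hamiltonian}

By definition, $\alpha^3F_{quad}$ is the average over $(l_1,l_2)$ of the term $n=2$ of \eqref{legendre}. Write $e=e_1$, so that $e^2=1-G^2/L^2$, and let $z$ be the height of $Q_1$ above the outer orbital plane. Since
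$$r_2^{-3}\,dl_2=a_2^{-3}(1-e_2^2)^{-3/2}(1+e_2\cos v_2)\,dv_2,$$
the average of $r_1^2r_2^{-3}P_2(\cos\zeta)$ over $l_2$ is $\frac14a_2^{-3}(1-e_2^2)^{-3/2}(r_1^2-3z^2)$. The averages of $r_1^2$ and $z^2$ over $l_1$ are $\frac12a_1^2(2+3e^2)$ and $\frac12a_1^2\sin^2i\,(1-e^2+5e^2\sin^2g)$. With \eqref{elements}, this gives
\begin{gather*}
\alpha^3F_{quad}=\eps^6U_\eps,\qquad U_\eps=-b\,L^4\Lambda^{-3}K_\eps,\\
K_\eps=(1-\eps H)^{-3}\Bigl[(1-e^2)\cos^2i+e^2(2-5\sin^2i\,\sin^2g)-\tfrac13\Bigr],
\end{gather*}
where $b>0$ depends only on the masses. The terms $n\ge3$ are $O(\eps^8)$, so the average of $V$ over $(l_1,l_2)$ is $U_\eps+O(\eps^2)$. At $\eps=0$ we find the Lidov--Kozai Hamiltonian
$$K_0=\frac{H^2}{L^2}+W-\frac13,\qquad W=\Bigl(1-\frac{G^2}{L^2}\Bigr)\Bigl(2-5\Bigl(1-\frac{H^2}{G^2}\Bigr)\sin^2g\Bigr).$$

\subsection{The Phase Portrait}

The function $K_0$ is homogeneous of degree zero in $(L,G,H)$ and even in $H$. So we take $L=1$ and $0<H<1$, and look at the levels $W=w$ on the cylinder $H<G<1$, $g\in\T$, where $W<2(1-H^2)$.

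\begin{enumerate}
\item \emph{Circulation.} Where $W>0$, both factors of $W$ are positive and non-increasing in $G$, the first one strictly, so $\partial_GW<0$. Also $W=2(1-H^2)$ at $G=H$ and $W=0$ at $G=1$. Hence, for $(w,H)$ in
$$\Delta_+=\{0<H<1,\ 0<w<2(1-H^2)\},$$
the level is one regular closed curve, a graph over $g$.

\item \emph{Libration.} The function $W$ is strictly decreasing in $\sin^2g$ and positive at $\sin g=0$. At $\sin^2g=1$ it equals $3G^2+5H^2G^{-2}-3-5H^2$, which is strictly convex in $G$, positive at $G=H$ and zero at $G=1$. So $W$ takes negative values only if $H^2<3/5$. Its only critical points are then the two minima
$$B:\quad g=\pm\pi/2,\quad G^4=5H^2/3,\qquad\text{where } W=-(\sqrt3-\sqrt5H)^2 .$$
Hence, for $(w,H)$ in
$$\Delta_-=\{0<H<\sqrt{3/5},\ -(\sqrt3-\sqrt5H)^2<w<0\},$$
the level consists of two regular closed curves, one around each minimum.
\end{enumerate}
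Both $\Delta_+$ and $\Delta_-$ are connected, and both have the segment $\{w=0,\ 0<H<\sqrt{3/5}\}$ in their boundary. The products of these curves with the circles of $l_1,l_2,h$ are $4$-tori, which fill $\cP$ up to a null set.

\subsection{Action-angle Coordinates}

Near one of these tori, apply the Liouville--Arnold construction \cite[Section 50]{Arnold} to the commuting functions $L,H,K_\eps$, which do not involve $(\Lambda,l_2)$. It gives coordinates $(I,\theta)$, analytic also in $\eps$ near $0$, in which the symplectic form is \eqref{symp}. Here
$$I=(L,\Lambda,J,H),\qquad J=\frac1{2\pi}\oint G\,dg,\qquad \theta_2=l_2,$$
the integral being taken along the orbit of $K_\eps$ on the cylinder, and $\theta_1-l_1$, $\theta_3$, $\theta_4-h$ are functions of $(L,G,g,H,\eps)$ alone. Consequently the average over $(l_1,l_2)$ is the average over $(\theta_1,\theta_2)$, and $V\in\cA$ by Lemma \ref{form}. The function $U_\eps$ depends only on $I$. Thus $F$ has the form required in Proposition \ref{averaging}, and the tori $I=\mathrm{const}$ are invariant tori of $F_{Kep}+\alpha^3F_{quad}$.

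\begin{lem}\label{good}
Almost every point of $\cP$ lies on a torus $I=I^0$ of the system at $\eps=0$ on which $\det\partial_I\nu\ne0$, $\nu_1\nu_2\neq0$, and $\nu_3,\nu_4$ are rationally independent.
\end{lem}

\begin{proof}
The derivatives $E_j'$ and $E_j''$ do not vanish. The matrix $\partial_I\nu$ is block triangular, and its diagonal blocks are $E_1''$, $E_2''$ and a non-zero multiple of the Hessian of $K_0$ in $(J,H)$. Since $K_0$ is a function of $(J/L,H/L)$, Lemma \ref{twist} in Appendix \ref{app} shows that this Hessian is invertible almost everywhere. Where it is, $\nu$ is a local diffeomorphism, so the countably many relations $k_3\nu_3+k_4\nu_4=0$ hold only on a null set.
\end{proof}

\section{The KAM Theorem and its Application}\label{sec:kam}

We use the classical KAM theorem in the form of P\"oschel \cite[Theorem A]{Poeschel}. We take there four degrees of freedom, the Diophantine exponent $4$, and a width of analyticity in $\omega$ equal to the Diophantine constant. For a bounded domain $\cO\subset\R^4$, let $\cO_\gamma$ be the set of $\omega\in\cO$ such that $\dist(\omega,\partial\cO)\ge\gamma$ and $|k\cdot\omega|\ge\gamma|k|^{-4}$ for all $k\in\Z^4\setminus\{0\}$.

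\begin{theo}\label{KAM}
For $0<s\le1$ there are $c_0,c_1>0$, depending only on $s$, with the following property. Let $0<\gamma,r\le1$ and $\eta\le c_0$. Let $R(y,\theta;\omega)$ be real analytic and bounded by $\eta\gamma r$ on the complex domain
$$|y|<r,\qquad|\operatorname{Im}\theta|<s,\qquad\dist(\omega,\cO_\gamma)<\gamma .$$
Then there are maps $\psi:\cO_\gamma\to\cO$ and $(Y,\Theta):\T^4\times\cO_\gamma\to\R^4\times\T^4$ such that, for each $\omega\in\cO_\gamma$, the map $(Y,\Theta)(\cdot,\omega)$ is an analytic embedding of a Lagrangian torus. This torus is invariant, with linear flow of frequency $\omega$, for the Hamiltonian $\psi(\omega)\cdot y+R(y,\theta;\psi(\omega))$ and the form $dy\wedge d\theta$. The supremum norms and the Lipschitz constants of $\psi-\id$, $Y$ and $\Theta-\theta$ are at most $c_1\eta/\gamma$.
\end{theo}

\begin{prop}\label{local}
Under the hypotheses of Proposition \ref{averaging}, suppose that $\det\partial_I\nu(I^0)\ne0$. Let $\cB$ be a small enough ball centred at $I^0$. Then, for small $\eps$, analytic invariant Lagrangian tori of $F$ with Diophantine linear flow cover $\cB\times\T^4$ up to a set of measure $O(\eps)$. Each of them is $O(\eps^2)$-close, in the $C^1$ sense, to a torus $I=\mathrm{const}$.
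\end{prop}

\begin{proof}
Apply Proposition \ref{averaging} with $m=80$, and put
$$S=\diag(1,\eps,1,1),\qquad D=\diag(1,\eps^3,\eps^6,\eps^6).$$
For the form \eqref{symp}, the frequency map of $N_\eps$ is
$$\omega_\eps=S\,\nabla N_\eps=D\,\nu_\eps,\qquad\text{with }\nu_\eps=\nu+O(\eps).$$
For small $\cB$ and $\eps$, the map $\nu_\eps$ is biholomorphic on a fixed complex neighbourhood of $\overline\cB$, with uniform bounds. Let $\cO=\omega_\eps(\cB)$. The inverse map $I(\omega)=\nu_\eps^{-1}(D^{-1}\omega)$ is holomorphic within a distance of order $\eps^6$ from $\cO$. In the canonical coordinates $(y,\theta)$ defined by $I=I(\omega)+Sy$,
$$F\circ\phi_\eps=N_\eps(I(\omega))+\omega\cdot y+R,\qquad R=O(|y|^2+\eps^{80}).$$
So Theorem \ref{KAM} applies with $s$ fixed and
$$\gamma=\eps^{16},\qquad r=\eps^{40},\qquad\eta=O(\eps^{24}),\qquad\eta/\gamma=O(\eps^8).$$

Let $\cB'=I(\cO_\gamma)$. In a bounded set, the vectors which violate the Diophantine condition have measure $O(\gamma)$, whereas $\det D=\eps^{15}$. The condition on $\dist(\omega,\partial\cO)$ removes from $\cB$ a layer of width $O(\eps^{10})$. Hence $\cB\setminus\cB'$ has measure $O(\eps)$.

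The tori found for $F\circ\phi_\eps$ are the sets $\Psi(\{I\}\times\T^4)$, $I\in\cB'$, where
$$\Psi(I,\theta)=\bigl(I(\psi(\omega))+S\,Y(\theta,\omega),\ \Theta(\theta,\omega)\bigr),\qquad\omega=\omega_\eps(I).$$
Since $\|D^{-1}\|=\eps^{-6}$ and $\nu_\eps^{\pm1}$ are bounded in $C^2$, the supremum norm and the Lipschitz constant of $\Psi-\id$ are $O(\eps^2)$. The same then holds for $\phi_\eps\circ\Psi-\id$. So $\phi_\eps\circ\Psi$ has an inverse with Lipschitz constant $1+O(\eps^2)$, and its image has measure at least $1-O(\eps^2)$ times that of $\cB'\times\T^4$. This image lies within $O(\eps^2)$ of $\cB\times\T^4$, which completes the proof.
\end{proof}

\section{Quasi-periodic Orbits of the Spatial Lunar Three-body Problem}

\subsection{Lagrangian Tori}

Proposition \ref{local} applies at each torus given by Lemma \ref{good}. The action-angle chart preserves the measure and is $O(\eps)$-close to the chart at $\eps=0$. Hence almost every point of $\cP$ has an open neighbourhood, independent of $\eps$, which invariant tori of $F$ cover up to measure $O(\eps)$. As $\cP$ has finite measure, finitely many of these neighbourhoods cover it up to a set of arbitrarily small measure. Undoing the scaling, we have proved the main theorem.

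\begin{theo}\label{main}
Fix the masses, $C>0$ and $1<\Lambda^\vee<\Lambda^\wedge$. For every $\delta>0$ there are $\eps_0,c>0$ such that the following holds for $0<\eps<\eps_0$. The spatial three-body problem, reduced by the $\mathrm{SO}(3)$-symmetry at angular momentum $C$, has a family of analytic invariant Lagrangian $4$-tori with Diophantine linear flow, which fills the lunar region $\cP_\eps$ up to a set of relative measure at most $\delta$. In the variables \eqref{variables}, each of these tori is $c\,\eps^2$-close to a Lagrangian torus of $F_{Kep}+\alpha^3F_{quad}$. In particular, for each fixed $C$, such tori form a set of positive measure.
\end{theo}

The tori are compact subsets of $\cP_\eps$, so they avoid collisions. Their preimages under the quotient by the rotations around $\vec C$ are invariant $5$-tori. Since $\delta$ is arbitrary, the theorem applies to every family of Section \ref{sec:quad}, librating or circulating, prograde or retrograde.

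\begin{rem*}
The list of motions which follows Theorem 6.1 in \cite{Zhao} also mentions circulation with $g_1$ decreasing. For fixed masses and small $\eps$, the quadrupolar system has no such motion in $\cP_\eps$: at $g=0$ we have $\partial_GK_\eps=-4GL^{-2}(1+O(\eps))$, hence $\dot g>0$. This motion belongs to Lidov--Ziglin portraits in which $G_2=O(L_1)$. As $\alpha\to0$, these require either varying masses or $e_2\to1$. The standing hypotheses of \cite[Section 3.1]{Zhao} exclude both, and we do not consider them.
\end{rem*}

\subsection{Periodic Orbits}

The argument of Birkhoff and Lewis \cite{BL} gives the first complement, \cite[Theorem 6.2]{Zhao}.

\begin{theo}\label{periodic}
Each torus constructed above lies in the closure of the set of periodic orbits of the reduced problem.
\end{theo}

\begin{proof}
We keep the notation of the proof of Proposition \ref{local}. The torus is Lagrangian, so the change of variables $(y,\theta)\mapsto(Y+(\partial_\theta\Theta)^{-\top}y,\Theta)$ is symplectic. It turns the Hamiltonian, up to a constant, into
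$$\omega\cdot y+\tfrac12\,y\cdot A(\theta)y+O(|y|^3),\qquad A(\theta)=A_0+O(\eps^8),$$
where $A_0=S(\partial_I^2N_\eps)S=D(\partial_I\nu_\eps)S$ is evaluated at $I(\psi(\omega))$. As $\|A_0^{-1}\|=O(\eps^{-7})$, the mean $\bar A$ of $A$ is invertible. Since $\omega$ is Diophantine, one averaging step, generated by a function quadratic in $y$, replaces $A$ by $\bar A$.

Now keep $\eps$ fixed, let $T$ be large and put $y=x/T$. For bounded $x$, the time-$T$ map is
$$(x,\theta)\mapsto(x',\theta')=(x,\ \theta+T\omega+\bar Ax)+O(1/T)$$
in the $C^1$ sense. Choose $k\in\Z^4$ with $T\omega-2\pi k\in[-\pi,\pi]^4$. By the implicit function theorem, the equation $\theta'=\theta+2\pi k$ defines a graph $x=x(\theta)$ over $\T^4$. The form $x'\cdot d\theta'-x\cdot d\theta$ is exact, and on this graph it equals $(x'-x)\cdot d\theta$. At a maximum of its primitive on the graph, $x'=x$. This gives a $T$-periodic orbit which stays within $O(1/T)$ of the torus. The flow on the torus is minimal, so these orbits accumulate on all of it as $T\to\infty$.
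\end{proof}

\subsection{Elliptic Tori}

The second complement, \cite[Theorem 6.3]{Zhao}, needs the KAM theorem for elliptic tori in place of Theorem \ref{KAM}. We quote \cite[Theorem A]{Poeschel96} in the case of three tangential frequencies and a single normal one, where no spectral asymptotics are involved (see also \cite{Poeschel89}).

\begin{theo}\label{KAMell}
For $0<s\le1\le M$ there are $c_0,c_1>0$ with the following property. Let $\cO\subset\R^3$ be compact and of positive measure. Let $\Omega:\cO\to\R\setminus\{0\}$ be $M$-Lipschitz, and such that $k\cdot\omega+l\Omega(\omega)\neq0$ almost everywhere for $k\in\Z^3$, $l=1,2$. Let $R(y,\theta,p,q;\omega)$ be real analytic on $|\operatorname{Im}\theta|<s$, $|y|<r^2$, $|p|+|q|<r$. Suppose that
$$(\partial_yR,\ r^{-2}\partial_\theta R,\ r^{-1}\partial_pR,\ r^{-1}\partial_qR)$$
is bounded by $\eta$ and $\eta$-Lipschitz in $\omega\in\cO$, where $\eta\le c_0\gamma$ and $0<\gamma,r\le1$. Then, for $\omega$ in a subset $\cO'$ of $\cO$, the Hamiltonian $\omega\cdot y+\frac12\Omega(\omega)(p^2+q^2)+R$ has a linearly stable isotropic invariant $3$-torus with linear flow, within $c_1\eta/\gamma$ of $\{y=p=q=0\}$. The set $\cO\setminus\cO'$ is contained in the union of the zones
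$$|k\cdot\omega_j+l\Omega_j|<2\gamma/(1+|k|^4),\qquad j\ge0,\quad(k,l)\ne0,\quad|l|\le2,\quad |k|>2^{j-1}\text{ if }j\ge1 .$$
Here $(\omega_j,\Omega_j)$ are functions on $\cO$ whose difference with $(\omega,\Omega)$ has supremum norm and Lipschitz constant at most $c_1\eta/\gamma$.
\end{theo}

Take $L=1$ and $\xi=\sqrt{5/3}\,H\in(0,1)$. At $B$ we have $G^2=\xi$ and
$$K_0=2\sqrt{15}\,H-4H^2-\tfrac{10}3,\qquad\partial_G^2W=24,\qquad\partial_G\partial_gW=0,\qquad\partial_g^2W=2(1-\xi)(5-3\xi).$$
So $B$ is a non-degenerate minimum, which persists for small $\eps$. For $K_0$, the normal frequency is $\sqrt{48(1-\xi)(5-3\xi)}$ and the frequency of $h$ is $2\sqrt{15}-8H>0$. Their ratio is analytic, positive, and tends to $0$ as $\xi\to1$. It is therefore irrational except for countably many $H$. We fix a point $I^0$, with $J=0$, at which it is irrational.

By the analytic normal form at an elliptic point \cite{Vey}, the pair $(J,\theta_3)$ can be taken to be the polar coordinates of analytic Darboux coordinates $(p,q)$ centred at $B$, with $J=\frac12(p^2+q^2)$ and $U_\eps$ analytic in $I$ at $J=0$. Proposition \ref{averaging} holds, with the same proof, for germs analytic in $(p,q)$. Indeed the harmonics in $\theta_3$ are obtained by grouping the monomials in $p\pm\sqrt{-1}\,q$, and the divisors are analytic in $p^2+q^2$. We apply it with $m=60$.

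On $\{J=0\}$, the map $(L,\Lambda,H)\mapsto(\nu_1,\nu_2,\nu_4)$ has a triangular Jacobian matrix with non-zero diagonal. As in Proposition \ref{local}, we take as parameter the tangential frequency $\omega$ of $N_\eps$. It ranges over the image $\cO$, under $\diag(1,\eps^3,\eps^6)$, of a small closed ball centred at $(\nu_1,\nu_2,\nu_4)(I^0)$. The normal frequency $\Omega=\eps^6(\nu_3+O(\eps))$ is $M$-Lipschitz in $\omega$, with $M$ independent of $\eps$. The remainder is $R=O((|y|+|p|^2+|q|^2)^2+\eps^{60})$. With $\gamma=\eps^{10}$ and $r=\eps^{15}$, Cauchy's estimates give $\eta=O(\eps^{-6}r^2)=O(\eps^{24})$.

It remains to estimate the zones, with $|k|$ the Euclidean norm. If $|k|\ge5M$, then $k\cdot\omega_j+l\Omega_j$ grows at a rate at least $|k|/2$ in the direction of $k$, so the zone has measure $O(\gamma|k|^{-5})$. Each $k$ occurs for $O(\log|k|)$ values of $j$, so these zones have total measure $O(\gamma)$. For the finitely many other $(k,l)$, the separation of the scales $1,\eps^3,\eps^6$ and the irrationality of $\nu_3/\nu_4$ at $I^0$ show that $|k\cdot\omega+l\Omega|\ge\mathrm{const}\cdot\eps^6$ on $\cO$, provided the ball is small. Their zones are thus empty. The same two cases verify the non-resonance hypothesis of Theorem \ref{KAMell}. As $\cO$ has measure of order $\eps^9$, the relative measure of $\cO\setminus\cO'$ is $O(\eps)$. The covering argument used for Theorem \ref{main} now yields the following.

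\begin{theo}\label{elliptic}
Fix the masses, $C>0$, $1<\Lambda^\vee<\Lambda^\wedge$ and $\delta>0$. For small $\eps$, and for all $(L,\Lambda,H)$ in
$$\{1<L<2,\ \Lambda^\vee<\Lambda<\Lambda^\wedge,\ 0<|H|<\sqrt{3/5}\,L\}$$
outside a set of relative measure $\delta$, the reduced problem has a linearly stable isotropic invariant $3$-torus, $O(\eps^2)$-close to the torus of $F_{Kep}+\alpha^3F_{quad}$ which corresponds to the singularity $B$.
\end{theo}

Letting $C$ vary by scaling gives the positive product measure of \cite[Theorem 6.3]{Zhao}. Rotating around $\vec C$ gives invariant $4$-tori.

\appendix

\section{Non-degeneracy of the Quadrupolar Frequency Map}\label{app}

\begin{lem}\label{twist}
Let $L=1$. On each circulating or librating family, the Hessian of $K_0$ with respect to $(J,H)$ is invertible almost everywhere.
\end{lem}

\begin{proof}
By symmetry we take $H>0$. Let $T$ be the period of the curve $W=w$ under the flow of $K_0$, and let a bar denote the time average along it. Varying the integral which defines $J$ gives
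$$2\pi\,dJ=T\,\bigl(dK_0-\overline{\partial_HK_0}\,dH\bigr).$$
Hence $(w,H)\mapsto(J,H)$ is a local analytic diffeomorphism, and the gradient of $K_0$ in $(J,H)$ is
$$\kappa=(\kappa_1,\kappa_2)=\bigl(2\pi/T,\ \overline{\partial_HK_0}\bigr).$$
This map is analytic on the connected set $\Delta_\pm$. It is enough to show that its Jacobian is not identically zero.

\emph{The frequencies at the separatrix.} Put $u=e^2=1-G^2\in(0,1)$. Since $\partial_HK_0=2H+10Hu\,G^{-2}\sin^2g$ and $G>H$,
\begin{equation}\label{k2}
|\kappa_2-2H|\le10\,\bar u/H .
\end{equation}
Along the curve we have
$$\dot u=2G\,\partial_gW=-20\,Gu\sin^2i\,\sin g\cos g,\qquad 5u\sin^2i\,\sin^2g=2u-w,\qquad G^2\sin^2i=1-u-H^2 .$$
Eliminating $g$, we obtain
$$\dot u^2=16\,(2u-w)\bigl(w+(3-5H^2-w)u-3u^2\bigr)=96\,(u-u_1)(u-u_2)(u_3-u).$$
Let $(w,H)\in\Delta_\pm$ tend to $(0,H_*)$, where $0<H_*<\sqrt{3/5}$. One root, $u_3$, tends to $1-5H_*^2/3>0$. The other two, $w/2$ and $-w/(3u_3)$, tend to $0$ and have opposite signs, and we label them $u_1<0<u_2$. Being positive and non-constant, $u$ oscillates between $u_2$ and $u_3$. One passage takes the time
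$$\tau=\int_{u_2}^{u_3}\frac{du}{\sqrt{96(u-u_1)(u-u_2)(u_3-u)}}\le T,$$
which tends to infinity by Fatou's lemma. Since $u\le\sqrt{u-u_1}$,
$$\bar u=\frac1\tau\int_{u_2}^{u_3}\frac{u\,du}{\sqrt{96(u-u_1)(u-u_2)(u_3-u)}}\le\frac1\tau\int_{u_2}^{u_3}\frac{du}{\sqrt{96(u-u_2)(u_3-u)}}=\frac{\pi}{\sqrt{96}\,\tau}.$$
By \eqref{k2}, $\kappa$ tends to $(0,2H_*)$.

\emph{The image of $\kappa$.} For small $w_0>0$, it follows that $\kappa$ extends continuously to the rectangle $0\le\pm w\le w_0$, $\frac14\le H\le\frac12$, with $\kappa(0,H)=(0,2H)$. Taking $w_0$ smaller if necessary, we have on its four sides, for some $c>0$,
\begin{gather*}
\kappa_1=0\ \text{ if } w=0,\qquad\kappa_1\ge c\ \text{ if } |w|=w_0,\\
\kappa_2<\tfrac23\ \text{ if } H=\tfrac14,\qquad\kappa_2>\tfrac56\ \text{ if } H=\tfrac12 .
\end{gather*}
The Poincar\'e--Miranda theorem \cite{Kulpa} states that a continuous map from a rectangle to $\R^2$ has a zero if its first component has opposite signs on one pair of opposite sides, and its second component on the other pair. Hence $\kappa$ takes every value in $(0,c)\times(\frac23,\frac56)$, necessarily at points where $w\ne0$. By Sard's theorem, its Jacobian cannot vanish identically.
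\end{proof}

\end{document}
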